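\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sets of boundedness in the Heins Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov showed that a nonconstant entire function of finite exponential type can be bounded on a rotating half-plane. We find a necessary and sufficient condition on the rotation function, assuming only its continuity. For monotone rotation the condition is the finiteness of a truncated $H^{1/2}$ energy. More generally, we describe all coverings of the plane by two sets on each of which some nonconstant entire function of finite exponential type is bounded.
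\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Heins \cite[Theorem 5.1]{Heins}, two nonconstant entire functions $f,g$ with
\[
\sup_{z\in\Cm}\min\{|f(z)|,|g(z)|\}<\infty
\]
cannot both have minimal exponential type. Finite type is possible, as the pair $e^{\pm z}$ shows. Kulikov \cite{Kul} proved that the sets where such functions are small are close to opposite semicircles on most circles $|z|=r$, and that these semicircles can rotate. We determine exactly which rotations, and then which sets, can occur.

\begin{definition}
The \emph{rotating half-plane} of a continuous function $h:[0,\infty)\to\R$ is
\[
\Omega_h=\{e^{x+iy}\mid x>0,\ h(x)<y<h(x)+\pi\}.
\]
We call $h$ \emph{admissible} if some nonconstant entire function of finite exponential type is bounded on $\Omega_h$.
\end{definition}

The best previous results known to us are Theorems 1.3--1.5 of \cite{Kul}. They concern non-decreasing $h$, of class $C^2$ in the first two statements.
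\begin{itemize}
\item[(K1)] If $h'\to0$ and $h'\in L^2$, then $h$ is admissible.
\item[(K2)] If $h''\in L^1$ and $h$ is admissible, then $h'\in L^2$.
\item[(K3)] If $h$ is admissible, then $h(x)=o(\sqrt x)$.
\end{itemize}
Slowly spiralling tracts appear earlier in Kennedy's work on the extremal case of the Denjoy--Carleman--Ahlfors theorem \cite{Ken1,Ken2} (see also \cite[Chapter 8]{Hayman}). A related example for harmonic functions is due to Allen and Kriventsov \cite{AK}.

Put
\[
\E(h)=\iint\limits_{x,t>0,\ |x-t|<1}\min\left\{1,\Big(\frac{h(x)-h(t)}{x-t}\Big)^2\right\}dx\,dt,
\]
\[
h^+(x)=\sup_{t\ge0}\big(h(t)-|x-t|\big),\qquad h^-(x)=\inf_{t\ge0}\big(h(t)+|x-t|\big).
\]
When finite, $h^+$ and $h^-$ are the least $1$-Lipschitz majorant and the greatest $1$-Lipschitz minorant of $h$.

\begin{theorem}\label{rot}
A continuous function $h$ is admissible if and only if
\begin{equation}\label{crit}
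\E(h)<\infty\quad\text{and}\quad\int_0^\infty(h^+-h^-)\,dx<\infty.
\end{equation}
A monotone continuous function $h$ is admissible if and only if $\E(h)<\infty$.
\end{theorem}

\begin{corollary}\label{cor}
{\normalfont(a)} If $h$ is locally absolutely continuous and $h'\in L^p$ for some $p\in[1,2]$, then $h$ is admissible.

{\normalfont(b)} If $h$ is monotone and admissible, then $\int_0^\infty(h(x+1)-h(x))^2dx<\infty$.
\end{corollary}

Part (a) removes the assumption $h'\to0$ from (K1). It was suggested in \cite[Section 3]{Kul} that boundedness of $h'$ should suffice, and even this is not needed. Part (b) implies (K2) and (K3). The condition $h'\in L^2$ is not necessary, even for smooth non-decreasing $h$ with $h'\to 0$; see Remark \ref{examples}.

We now pass to arbitrary sets. Let $m$ denote area, and call $\iint_{E\cap\{|z|>1\}}|z|^{-2}dm$ the \emph{logarithmic area} of $E$.

\begin{definition}
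A \emph{model half-plane} is a domain
\[
D=\{e^{x+iy}\mid x>x_0,\ \alpha(x)<y<\beta(x)\},\qquad x_0\ge0,
\]
where $\alpha,\beta$ are Lipschitz functions on $[0,\infty)$ with $\E(\alpha),\E(\beta)<\infty$, and $\delta=\beta-\alpha-\pi$ satisfies
\[
\sup_{x\ge x_0}|\delta(x)|\le1,\qquad\int_{x_0}^\infty\delta^2dx<\infty,\qquad\sup_{t>x_0}\Big|\int_{x_0}^t\delta\,dx\Big|<\infty.
\]
\end{definition}

For a closed square $Q$ let $z_Q$ be its center and $r_Q$ its diameter. The \emph{Whitney squares} of $D$ are the maximal dyadic squares $Q\subset D$ with $\dist(Q,\partial D)\ge4r_Q$. For $A\subset\Cm$ let $n(A,Q)$ be the least $n\ge0$ for which some monic polynomial $p$ of degree $n$ satisfies
\begin{equation}\label{poly}
|p(z)|\le(2r_Q)^ne^{-r_Q},\qquad z\in A\cap Q.
\end{equation}
Thus $n(A,Q)=0$ if $A\cap Q=\varnothing$. Taking $p=(z-z_Q)^{\lceil r_Q\rceil}$ shows that $n(A,Q)\le2r_Q$ whenever $r_Q\ge1$.

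\begin{definition}
A set $A\subset\Cm$ is \emph{thin} in $D$ if
\begin{equation}\label{thin}
\sum_{Q:\ r_Q\ge1}\frac{n(A,Q)\,r_Q}{|z_Q|^2}<\infty,
\end{equation}
where $Q$ runs over the Whitney squares of $D$.
\end{definition}

\begin{theorem}\label{cover}
Let $A,A'$ be arbitrary sets with $A\cup A'=\Cm$. Nonconstant entire functions $f,g$ of finite exponential type, bounded on $A$ and $A'$ respectively, exist if and only if each of $A,A'$ is thin in some model half-plane.

In that case the model half-plane $D$ for $A$ can be chosen so that $\alpha,\beta$ are $\frac23$-Lipschitz, $D$ coincides with $\Cm\setminus A$ outside a set of finite logarithmic area, and, if $A$ is connected, $D\cap A=\varnothing$.
\end{theorem}

The proofs start from the length--area method of Ahlfors, in the form used for the angular derivative problem in \cite{JO,RW}. Lipschitz approximation of a boundary with an error of finite area comes from the same problem \cite{Burdzy,Sastry}. The series \eqref{thin} is modelled on Wiener-type criteria for minimal thinness \cite{AE}. The passage from a function in $D$ to an entire function is a smooth version of the Cauchy integral construction used in \cite{Kul}.

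Below, $\Hp$ is the upper half-plane. The positive constants $C,c$, and those implied by $\asymp$, may depend on the functions and domains under consideration.

\section{Conformal mappings of strips}

\subsection{The functional $\E$}
The finiteness of $\E(\phi)$ does not depend on the values of $\phi$ on a bounded interval. We have $\min\{1,(a+b)^2\}\le2\min\{1,a^2\}+2\min\{1,b^2\}$ and $\int_\R\min\{1,a^2/\tau^2\}d\tau=4|a|$. Hence
\begin{equation}\label{Eprop}
\E(\phi_1+\phi_2)\le2\E(\phi_1)+2\E(\phi_2),\qquad\E(\phi)\le16\|\phi\|_{L^1}.
\end{equation}
For Lipschitz $\phi$ the truncation in $\E$ does not affect finiteness, and the classical trace theorem \cite{Gag} takes the following form.

\begin{lemma}\label{trace}
Let $\phi$ be Lipschitz and $\Pi=(x_0,\infty)\times(0,1)$. Then $\E(\phi)<\infty$ if and only if there is a Lipschitz function $\psi$ on $\overline\Pi$ with $\psi(x,0)=\phi(x)$ and $\nabla\psi\in L^2(\Pi)$.
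\end{lemma}

Indeed, one can take $\psi(x,\tau)=\int_0^1\phi(x+\tau u)\,du$. For the converse, sum the trace inequalities
\[
\iint_{I\times I}\Big(\frac{\phi(x)-\phi(t)}{x-t}\Big)^2dx\,dt\le C\iint_{I\times(0,1)}|\nabla\psi|^2dm
\]
over the intervals $I=[k,k+2]\subset[x_0,\infty)$, $k\in\mathbb N$.

\subsection{A length--area estimate}\label{setting}
Let $U\subset\{|z|>1\}$ be a Jordan domain on the sphere with $\infty\in\partial U$. We assume that $U$ is a model half-plane or that its boundary is piecewise analytic in $\Cm$. Let $\Phi:U\to\Hp$ be conformal with $\Phi(\infty)=\infty$. Fix a branch of the logarithm and put $S=\log U$. Then $F(w)=\log\Phi(e^w)$ maps $S$ onto
\[
\Sigma=\{\zeta=\xi+i\eta\mid0<\eta<\pi\}.
\]
We write $w=x+iy$, $G=F^{-1}$, $\Sigma^+=\Sigma\cap\{\xi>0\}$ and $a(t)=m(S\cap\{x<t\})$.

Let $w_0\in\partial S$ correspond to $\Phi=0$, and fix $x_1>\Re w_0$. For $x\ge x_1$ consider the component of $S\cap\{\Re w<x\}$ adjacent to $w_0$. One of the vertical crosscuts on its boundary separates it from $+\infty$. Call this crosscut $\theta_x$, and let $\theta(x)\le2\pi$ be its length. As $\theta_x$ is traversed upwards, $\Im F$ goes from $0$ to $\pi$. Let $\xi_-(x)$ and $\xi_+(x)$ be the infimum and the supremum of $\Re F$ on $\theta_x$.

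\begin{theorem}[Ahlfors, see {\cite[Chapter IV, \S4]{Nev}}]\label{ahl}
If $\int_{x'}^{x''}dx/\theta(x)>2$, then
\[
\xi_-(x'')-\xi_+(x')\ge\pi\int_{x'}^{x''}\frac{dx}{\theta(x)}-4\pi.
\]
\end{theorem}

\begin{lemma}\label{area}
Suppose that $\xi_-(x)\le x+C$ for $x\ge x_1$. Then $a(t)\ge\pi t-C$. If moreover $a(t)\le\pi t+C$ for $t\ge x_1$, then
\begin{equation}\label{reg}
\xi_\pm(x)=x+O(1),\qquad\iint_{\Sigma^+}|G'-1|^2dm<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{ahl}, $\xi_+(x)\le\xi_-(x+9\pi)\le x+C$. So the set $S_t=\bigcup_{x_1<x<t}\theta_x$ is mapped by $F$ into $\Sigma\cap\{-C<\xi<t+C\}$, and $m(F(S_t))\le\pi t+C$. Since $\Re F'=\partial_y\Im F$, the integral of $\Re F'$ over almost every $\theta_x$ equals $\pi$. Therefore
\begin{equation}\label{ident}
0\le\iint_{S_t}|F'-1|^2dm=m(F(S_t))+m(S_t)-2\pi(t-x_1).
\end{equation}
This gives $a(t)\ge m(S_t)\ge\pi t-C$.

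Now let $a(t)\le\pi t+C$. Then $m(S\setminus S_\infty)<\infty$. Also, \eqref{ident} shows that $F'-1\in L^2(S_\infty)$ and that $m(F(S_t))\ge\pi t-C$. The last inequality gives $m(\Sigma^+\setminus F(S_\infty))<\infty$. By a change of variables,
\[
\iint_{\Sigma^+}|G'-1|^2dm\le\iint_{S_\infty}|F'-1|^2dm+2m(S\setminus S_\infty)+2m(\Sigma^+\setminus F(S_\infty))<\infty.
\]
Finally, $\pi/\theta\ge2-\theta/\pi$, so Theorem \ref{ahl} yields $\xi_-(t)\ge2t-a(t)/\pi-C\ge t-C$.
\end{proof}

Under \eqref{reg} we have $m(G(E))\le2m(E)+C$ for measurable $E\subset\Sigma^+$. Consequently,
\begin{equation}\label{transfer}
\Phi^{-1}\text{ preserves finiteness of logarithmic area.}
\end{equation}

\subsection{Model half-planes}
The next two lemmas show that model half-planes satisfy \eqref{reg}, and that they are essentially the only such domains with $a(t)=\pi t+O(1)$. For a model half-plane we use the coordinates $(x,\kappa)$, where $\kappa=(y-\alpha(x))/(\beta(x)-\alpha(x))$. They give a bi-Lipschitz map of $S$ onto $\Pi$.

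\begin{lemma}\label{model}
Let $U$ be a model half-plane and $L(z)=z\Phi'(z)/\Phi(z)$. Then $|\Phi(z)+i|\asymp|z|$ in $U$, and for some $R$
\[
\iint_{U\cap\{|z|>R\}}|L(z)-1|^2\frac{dm}{|z|^2}<\infty.
\]
\end{lemma}

\begin{proof}
Let $\psi_\alpha,\psi_\beta$ be extensions of $\alpha,\beta$ given by Lemma \ref{trace}, and put
\[
\psi=(1-\kappa)\,\psi_\alpha(x,\kappa)+\kappa\,\big(\psi_\beta(x,1-\kappa)-\pi\big).
\]
The functions $\psi_\alpha-\alpha$, $\psi_\beta-\beta$ and $\delta$ belong to $L^2(\Pi)$. Hence so does $\psi_\beta(x,1-\kappa)-\pi-\psi_\alpha(x,\kappa)$, and it follows that $\nabla\psi\in L^2(S)$.

The function $V=y-\psi$ equals $0$ on the lower boundary of $S$ and $\pi$ on the upper one. Since $|\nabla V|^2=|\nabla\psi|^2+2\partial_yV-1$,
\[
\iint_{S\cap\{x_1<x<t\}}|\nabla V|^2dm\le C+\int_{x_1}^t\big(2\pi-(\pi+\delta)\big)dx\le\pi t+C.
\]
On the other hand, $V\circ G$ goes from $0$ to $\pi$ on every vertical segment of the rectangle $\Sigma\cap\{\xi_+(x_1)<\xi<\xi_-(t)\}$. By conformal invariance and the Cauchy--Schwarz inequality, the same integral is at least $\pi(\xi_-(t)-\xi_+(x_1))$. Thus $\xi_-(t)\le t+C$.

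Since $a(t)=\pi t+O(1)$, Lemma \ref{area} gives \eqref{reg}. Here each $\theta_x$ is a whole vertical section of $S$ and $L(e^w)=F'(w)$, so both assertions follow.
\end{proof}

\begin{lemma}\label{saw}
Suppose that $U$ satisfies \eqref{reg} and $a(t)=\pi t+O(1)$. Then $U$ contains a model half-plane $D$ with $\frac23$-Lipschitz $\alpha,\beta$ such that
\begin{enumerate}
\item $U\setminus D$ has finite logarithmic area;
\item $|\Phi(z)+i|\asymp|z|$ and $|\Phi'(z)|\asymp1$ in $D$;
\item $\Im\Phi(z)\asymp\dist(z,\partial D)$ in $D\setminus X$, where $X$ has finite logarithmic area.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d(\zeta)=\min\{\eta,\pi-\eta\}$. Call $\zeta\in\Sigma$ \emph{bad} if $\xi>2$ and $|G'(\zeta)-1|>\frac1{10}$. The integral of $|G'-1|^2$ over the disc with a bad center $\zeta$ and radius $d(\zeta)$ is at least $\pi d(\zeta)^2/100$. By Vitali's covering lemma we can select disjoint discs from this family, with centers $\xi_k+i\eta_k$ and radii $d_k$, such that every disc of the family meets a selected disc of at least half its radius. By \eqref{reg}, $\sum d_k^2<\infty$. The function
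\[
\ell(\xi)=\max\Big\{\tfrac12e^{-\xi},\ \sup_k\big(4d_k-\tfrac12|\xi-\xi_k|\big)\Big\},\qquad\xi\ge0,
\]
is positive, $\frac12$-Lipschitz and integrable, so it tends to $0$. For each bad $\zeta$ there is $k$ with $d(\zeta)\le2d_k$ and $|\xi-\xi_k|\le3d_k$, whence $d(\zeta)<\ell(\xi)$. Choose $\xi_0>2$ with $\ell<\frac12$ on $[\xi_0,\infty)$. Then $|G'-1|\le\frac1{10}$ on the closure of
\[
\Sigma'=\{\zeta\in\Sigma\mid\xi>\xi_0,\ d(\zeta)>\ell(\xi)\}.
\]

Since $\tan(\arcsin\frac1{10}+\arctan\frac12)<\frac23$, the lower and upper sides of $\Sigma'$ are mapped by $G$ onto graphs of $\frac23$-Lipschitz functions $\alpha$ and $\beta$. Along both sides $dx/d\xi\asymp1$. We extend $\alpha,\beta$ to the left by constants. By \eqref{reg}, $G'\to1$ as $\xi\to\infty$, uniformly in smaller strips. Integrating $G'$ over the vertical sections of $\Sigma'$ shows that $\delta=\beta-\alpha-\pi\to0$. So for large $x_0$ we have $|\delta|\le1$ on $[x_0,\infty)$ and
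\[
S':=G(\Sigma')\cap\{x>x_0\}=\{x>x_0,\ \alpha(x)<y<\beta(x)\}.
\]
Put $D=\exp S'$. Since $\ell\in L^1$, property (1) follows from \eqref{transfer}. Together with $a(t)=\pi t+O(1)$ it gives $\int_{x_0}^t\delta\,dx=O(1)$.

The function $\psi=y-\Im F$ on $S'$ has $|\nabla\psi|=|F'-1|$, which is bounded and square integrable. Its values on the two graphs are $\alpha-\ell_1$ and $\beta-\pi+\ell_2$, where $\ell_1,\ell_2$ are bi-Lipschitz reparametrizations of $\ell$. In particular $\ell_1,\ell_2$ are bounded and integrable. By Lemma \ref{trace} and \eqref{Eprop}, $\E(\alpha)$ and $\E(\beta)$ are finite. Moreover,
\[
\delta+\ell_1+\ell_2=\int_{\alpha}^{\beta}\partial_y\psi\,dy\in L^2(x_0,\infty),
\]
so $\delta\in L^2$. Thus $D$ is a model half-plane.

The line $\eta=\pi/2$ meets each $F(\theta_x)$ at a point where $\xi=x+O(1)$ and $\Re G=x$. Since $G'$ is bounded in $\Sigma'$, we get $\Re G(\zeta)=\xi+O(1)$ throughout $\Sigma'$. This and $|G'|\asymp1$ prove (2).

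By Koebe's theorem and (2), $\dist(z,\partial D)\le\dist(z,\partial U)\le C\Im\Phi(z)$ in $D$. Conversely, let $z=e^{G(\zeta)}$ be large and $d(\zeta)>2\ell(\xi)$. Then the disc of radius $d(\zeta)/4$ about $\zeta$ lies in $F(S')$, and Koebe's theorem gives
\[
\dist(z,\partial D)\ge c|z|\,d(\zeta)\asymp e^\xi\sin\eta=\Im\Phi(z).
\]
The remaining points form a set of finite logarithmic area by \eqref{transfer}. This proves (3).
\end{proof}

\section{Functions of finite exponential type}

This section contains the proof of Theorem \ref{cover}. For a Whitney square $Q$ of a model half-plane $D$ we have $\dist(Q,\partial D)\le10r_Q$. The discs $Q^*=\{|z-z_Q|<2r_Q\}$ have bounded overlap, their doubles lie in $D$, and $|z|\asymp|z_Q|$ on $Q^*$. Moving a zero of a monic polynomial $p$ to the nearest point of $Q$ does not increase $|p|$ on $Q$. So the zeros in \eqref{poly} may be taken in $Q$.

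Given a conformal map $\Phi$ onto $\Hp$, put
\[
\rho(z,a)=\frac{|\Phi(z)-\Phi(a)|}{|\Phi(z)-\overline{\Phi(a)}|}.
\]
The points $\Phi(a_k)$ are the zeros of a Blaschke product $B$ in $\Hp$ if and only if
\begin{equation}\label{bl}
\sum_k\frac{\Im\Phi(a_k)}{|\Phi(a_k)+i|^2}<\infty,
\end{equation}
and then $|B(\Phi(z))|=\prod_k\rho(z,a_k)$. By uniqueness of the canonical factorization \cite[Chapter II]{Gar},
\begin{equation}\label{unb}
B(\lambda)e^{-i\eps\lambda}(\lambda+i)^{-N}\text{ is unbounded in }\Hp\text{ for all }\eps>0,\ N\ge0.
\end{equation}

\subsection{Sufficiency}
It is enough to apply the following lemma to $A$ and to $A'$.

\begin{lemma}\label{suff}
If $A$ is thin in a model half-plane $D$, then some nonconstant entire function of finite exponential type is bounded on $A\cup(\Cm\setminus D)$.
\end{lemma}

\begin{proof}
Take $\Phi$, $L$ and $R$ from Lemma \ref{model} with $U=D$. We first choose the zeros, using only Whitney squares with $|z_Q|>2R$. Put $y_Q=\max_Q\Im\Phi$. By the theorems of Koebe and Harnack,
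\[
y_Q\le Cr_Q|\Phi'(z_Q)|\le Cr_Q|L(z_Q)|.
\]
By the Schwarz lemma, $\rho(z,a)\le|z-a|/(4r_Q)$ for $z,a\in Q$.

If $|L(z_Q)|>2$, we place $\lfloor y_Q\rfloor$ zeros at $z_Q$. By the sub-mean value inequality, their contribution to \eqref{bl} is at most
\[
\frac{Cy_Q^2}{|z_Q|^2}\le\frac{Cr_Q^2|L(z_Q)-1|^2}{|z_Q|^2}\le C\iint_Q|L-1|^2\frac{dm}{|z|^2}.
\]
If $|L(z_Q)|\le2$, then $y_Q\le Kr_Q$ with a fixed integer $K$. For $r_Q<1$ we place no zeros. For $r_Q\ge1$ we take the zeros of $p^K$, where $p$ satisfies \eqref{poly}, has degree $n(A,Q)$ and has all its zeros in $Q$. They contribute at most $Cn(A,Q)r_Q/|z_Q|^2$.

So \eqref{bl} holds. In each of the three cases the resulting Blaschke product satisfies $\log|B\circ\Phi|+\Im\Phi\le K$ on $A\cap Q$. Hence
\[
b=(B\circ\Phi)\,e^{-i\Phi}(\Phi+i)^{-7}
\]
is bounded on $A\cap D$. It is unbounded in $D$ by \eqref{unb}, and $|b(z)|\le e^{C|z|}$.

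Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi=\chi_0(\Im\Phi)$ in $D$. Extended by zero, $\chi b$ is smooth in $\Cm$. Koebe's distortion theorem gives $|(\Phi^{-1})'(\lambda)|\ge c\Im\lambda\,|\lambda+i|^{-4}$. On the set $1\le\Im\Phi\le2$ we therefore have
\[
|b\,\bar\partial\chi|\le C|\Phi'|\,|\Phi+i|^{-7}\le C|\Phi+i|^{-3}\le C(1+|z|)^{-3},
\]
and $\bar\partial\chi=0$ elsewhere. Consequently
\[
u(z)=\frac1\pi\iint_\Cm\frac{(b\,\bar\partial\chi)(z')}{z-z'}\,dm(z')
\]
is bounded in $\Cm$, and $f=\chi b-u$ is entire. It has finite exponential type and is bounded on $A\cup(\Cm\setminus D)$. Since $f-b$ is bounded in $D$, the function $f$ is not constant.
\end{proof}

\subsection{Necessity}
We will use the following form of Carleman's inequality.

\begin{theorem}[see {\cite[Theorem III.68]{Tsuji}, \cite[Chapter 8]{Hayman}}]\label{tsuji}
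Let $v\ge0$, $v\not\equiv0$, be a continuous subharmonic function in $\Cm$ which vanishes outside $\Hp$. Let $\vartheta(t)$ be the angular measure of $\{v>0\}$ on the circle of radius $t$. Then for some $r_0$ and all $r>r_0$
\[
\log\max_{|\lambda|=2r}v(\lambda)\ge\pi\int_{r_0}^r\frac{dt}{t\,\vartheta(t)}-C.
\]
\end{theorem}

Let $f,g$ be as in Theorem \ref{cover}. We may assume that $|f|\le1$ on $A$ and $|g|\le1$ on $A'$.

\begin{lemma}\label{tracts}
There are disjoint Jordan domains $U,U'\subset\{|z|>1\}$, with piecewise analytic boundaries passing through $\infty$, such that $f$ is unbounded in $U$, $\log|f|$ is bounded on $\partial U\cap\Cm$, and the same holds for $g$ and $U'$. If $A$ is connected, then $U\cap A=\varnothing$.
\end{lemma}

\begin{proof}
Choose $M>1$ which is not the modulus of a critical value of $f$ or $g$. Let $T$ and $T'$ be components of $\{|f|>M\}$ and $\{|g|>M\}$. Their closures are disjoint. The function $f$ is unbounded in $T$, since otherwise $\log(|f|/M)$, extended by zero off $T$, would be a bounded nonconstant subharmonic function. Likewise $g$ is unbounded in $T'$.

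Each component of $\partial T$ is an analytic curve which is closed or tends to $\infty$ in both directions. Follow a path from $T'$ until it first meets $\overline T$. The component $\Gamma$ of $\partial T$ reached in this way separates $T$ from $\overline{T'}$. Both sets are unbounded, so $\Gamma$ passes through $\infty$. Let $U$ be the side of $\Gamma$ containing $T$. Define $\Gamma'\subset\partial T'$ and $U'\supset T'$ in the same way.

The connected set $U$ misses $\Gamma'$ and contains $T$, so $U\cap U'=\varnothing$. The set $A$ misses $\Gamma$ and contains $T'$, so $U\cap A=\varnothing$ if $A$ is connected.

Finally, map $U$ conformally onto $\Hp$ fixing $\infty$, and remove from $U$ the preimage of a large closed half-disc centered at $0$ whose arc carries no zeros of $f$. Do the same for $U'$ and $g$.
\end{proof}

Apply the notation of Subsection \ref{setting} to $U$.

\begin{lemma}\label{fact}
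The domain $U$ satisfies \eqref{reg} and $a(t)=\pi t+O(1)$, and $\Cm\setminus(U\cup U')$ has finite logarithmic area. There are $\sigma,C_0>0$ and a Blaschke product $B$ such that
\begin{equation}\label{rep}
\big|\log|f|-\sigma\Im\Phi-\log|B\circ\Phi|\big|\le C_0\quad\text{in }U,\text{ off the zeros of }f.
\end{equation}
\end{lemma}

\begin{proof}
The function $\tilde f=f\circ\Phi^{-1}$ is continuous in $\overline\Hp$, bounded on $\R$ and unbounded in $\Hp$. By the Phragm\'en--Lindel\"of theorem, $\max_{|\lambda|=r}\log|\tilde f(\lambda)|\ge cr$ for all large $r$. The maximum principle in the bounded part of $U$ cut off by $\exp\theta_x$ gives
\begin{equation}\label{maxp}
\log|\tilde f(\lambda)|\le Ce^x,\qquad|\lambda|\le e^{\xi_-(x)}.
\end{equation}
Hence $\xi_-(x)\le x+C$, and $a(t)\ge\pi t-C$ by Lemma \ref{area}. The same holds for the corresponding area $a'(t)$ of $U'$. Since $U$ and $U'$ are disjoint, $a(t)+a'(t)\le2\pi t$. So both areas are $\pi t+O(1)$, the set $\Cm\setminus(U\cup U')$ has finite logarithmic area, and Lemma \ref{area} gives \eqref{reg}.

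By \eqref{reg} and \eqref{maxp}, $\tilde f$ has finite exponential type in $\Hp$. Thus $\tilde f(\lambda)e^{i\sigma_1\lambda}$ is bounded for some $\sigma_1>0$, and we can use its canonical factorization. Since $\log|\tilde f|$ is continuous and bounded on $\R$, there is no singular measure on $\R$, and the logarithm of the modulus of the outer factor is bounded. This gives \eqref{rep} with a real $\sigma$. As $f$ is unbounded in $U$, we have $\sigma>0$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{cover}]
Put $\eps=\sigma/18$ and
\[
Y=\{\lambda\in\Hp\mid C_0-\log|B(\lambda)|\ge\eps\Im\lambda\}.
\]
We first check that $Y$ has finite logarithmic area, an estimate in the spirit of Beurling's minimum principle \cite{Beu}. The function $v=\max\{0,\eps\Im\lambda+\log|B|-C_0\}$, extended by zero off $\Hp$, is continuous and subharmonic, and $v\not\equiv0$ by \eqref{unb}. Since $v\le\eps|\lambda|$, Theorem \ref{tsuji} gives $\int^\infty(\pi/\vartheta-1)\,dt/t<\infty$. Now $\pi/\vartheta-1\ge(\pi-\vartheta)/\pi\ge0$, and $\pi-\vartheta(t)$ is the angular measure of $Y$ on the circle of radius $t$. This proves the claim. By \eqref{transfer}, $\Phi^{-1}(Y)$ also has finite logarithmic area.

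Let $D\subset U$ and $X$ be given by Lemma \ref{saw}. By \eqref{rep},
\begin{equation}\label{onA}
C_0-\log|B\circ\Phi|\ge\sigma\Im\Phi\quad\text{on }A\cap U,
\end{equation}
so $A\cap U\subset\Phi^{-1}(Y)$. In the same way, $A'\cap U'$ lies in a set of finite logarithmic area. Since $\Cm\setminus A\subset A'$, and $U\setminus D$ and $\Cm\setminus(U\cup U')$ have finite logarithmic area, $D$ coincides with $\Cm\setminus A$ outside such a set. If $A$ is connected, then $D\cap A=\varnothing$ by Lemma \ref{tracts}.

It remains to prove \eqref{thin}. Since $n(A,Q)\le2r_Q$, the Whitney squares contained in $X\cup\Phi^{-1}(Y)$ contribute at most a constant times the logarithmic area of this set.

Let $Q$ be any other square, and pick $z'\in Q$ outside $X\cup\Phi^{-1}(Y)$. By Lemma \ref{saw} and Harnack's inequality, $\Im\Phi\asymp r_Q$ on $Q^*$. Let $a_1,\dots,a_{N_Q}$ be the zeros of $B\circ\Phi$ in $Q^*$, with multiplicities. The function
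\[
W=C_0-\log|B\circ\Phi|+\sum_{k=1}^{N_Q}\log\rho(\cdot,a_k)
\]
is positive and harmonic in $Q^*$, and $W(z')<\eps\Im\Phi(z')$. The values on $Q$ of a positive harmonic function in $Q^*$ differ by a factor of at most $(5/3)^2<3$. Applying this to $W$ and to $\Im\Phi$, we get $W\le9\eps\Im\Phi=\frac\sigma2\Im\Phi$ on $Q$. So \eqref{onA} gives
\begin{equation}\label{local}
\sum_{k=1}^{N_Q}\log\frac1{\rho(z,a_k)}\ge\frac\sigma2\Im\Phi(z)\ge cr_Q,\qquad z\in A\cap Q.
\end{equation}
Since $|\Phi'|\asymp1$ and $\Im\Phi\asymp r_Q$, Koebe's distortion theorem yields $\rho(z,a)\ge c|z-a|/r_Q$ for $z,a\in Q^*$. Let $a_k^*$ be the point of $Q$ nearest to $a_k$. For $z\in Q$ we have $|z-a_k^*|\le\min\{|z-a_k|,r_Q\}$, and hence
\[
\log\frac1{\rho(z,a_k)}\le\log\frac{Cr_Q}{|z-a_k^*|}\le C\log\frac{2r_Q}{|z-a_k^*|}.
\]
By \eqref{local}, the polynomial $\prod_k(z-a_k^*)^K$ satisfies \eqref{poly} for an integer $K$ independent of $Q$. Therefore
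\[
\frac{n(A,Q)\,r_Q}{|z_Q|^2}\le\frac{KN_Qr_Q}{|z_Q|^2}\le C\sum_{k=1}^{N_Q}\frac{\Im\Phi(a_k)}{|\Phi(a_k)+i|^2}.
\]
The discs $Q^*$ have bounded overlap, so \eqref{thin} follows from \eqref{bl}. The argument for $A'$ is the same.
\end{proof}

\section{Rotating half-planes}

\subsection{Proof of Theorem \ref{rot}}
Assume \eqref{crit}. Then $h^\pm$ are finite and $1$-Lipschitz, and $\E(h^\pm)<\infty$ by \eqref{Eprop}. Put $\alpha=h^++\pi$ and $\beta=h^-+2\pi$. The function $\delta=h^--h^+$ is Lipschitz and integrable, so it tends to $0$ and lies in $L^2$. For large $x_0$ we obtain a model half-plane disjoint from $\Omega_h$. By Lemma \ref{suff}, $h$ is admissible.

Conversely, let a nonconstant $f$ of finite exponential type be bounded on $\Omega_h$. The set $A=\overline{\Omega_h}\cup\{|z|\le1\}$ is connected, and $A\cup(-A)=\Cm$. Theorem \ref{cover} with $g(z)=f(-z)$ gives a model half-plane disjoint from $A$. After adding the same multiple of $2\pi$ to $\alpha$ and $\beta$, this means that
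\[
\beta(x)-2\pi\le h(x)\le\alpha(x)-\pi,\qquad x>x_0.
\]
The outer terms differ by $-\delta\ge0$. This function has a bounded primitive, so it is integrable. Hence $\E(h)<\infty$ by \eqref{Eprop}. For large $K$, the functions $\max\{\alpha-\pi,K-x\}$ and $\min\{\beta-2\pi,x-K\}$ are a $1$-Lipschitz majorant and minorant of $h$ on $[0,\infty)$. Since $\alpha,\beta$ are $\frac23$-Lipschitz, they equal $\alpha-\pi$ and $\beta-2\pi$ for large $x$. So $h^\pm$ are finite and $h^+-h^-\le-\delta$ for large $x$, which proves \eqref{crit}.

Now let $h$ be monotone with $\E(h)<\infty$. Replacing $h$ by $-h$ if necessary, we assume that it is non-decreasing. Let $k(x,t)$ be the integrand of $\E(h)$, and put $\Delta(x)=h(x+\frac14)-h(x)$. By monotonicity,
\[
\min\{1,\Delta(x)^2\}\le16\int_{x-1/4}^x\int_{x+1/4}^{x+1/2}k(x',t)\,dt\,dx',\qquad x\ge\tfrac14.
\]
It follows that
\begin{equation}\label{Delta}
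\Delta(x)\to0\quad\text{and}\quad\Delta\in L^2.
\end{equation}
In particular, there is $x_2>1$ such that $|h(t)-h(x)|<|t-x|$ whenever $x\ge x_2$, $t\ge0$ and $|t-x|\ge1$. So $h^\pm$ are finite.

Let $x\ge x_2$, and suppose that $\omega=h(t)-h(x)-(t-x)>0$ for some $t>x$. Then $h(t')-h(x)\ge t'-x$ for all $t'\in[t,t+\omega]$. For these $t'$ we have $t'-x<1$ and $k(x,t')=1$. Taking the supremum of $\omega$ over $t$, we get
\[
h^+(x)-h(x)\le\int_x^{x+1}k(x,t)\,dt.
\]
In the same way $h(x)-h^-(x)\le\int_{x-1}^xk(x,t)\,dt$. Therefore $\int_{x_2}^\infty(h^+-h^-)\,dx\le\E(h)$, and \eqref{crit} holds. \qed

\subsection{Proof of Corollary \ref{cor} and examples}
For (a), put $H(x)=\int_0^x|h'|$. Since $\min\{1,a^2\}\le|a|^p$, Jensen's inequality gives
\[
\E(h)\le\E(H)\le2\int_0^1\int_0^\infty\Big(\frac1\tau\int_x^{x+\tau}|h'|\Big)^pdx\,d\tau\le2\|h'\|_{L^p}^p.
\]
Also $|h(t)-h(x)|\le|H(t)-H(x)|$, so $h^+-h^-\le2(H^+-H^-)$. The right-hand side is integrable because $H$ is monotone and $\E(H)<\infty$. Thus $h$ satisfies \eqref{crit}. Part (b) follows from \eqref{Delta}. \qed

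\medskip
The Cauchy--Schwarz inequality turns (b) into (K3). To obtain (K2), note that
\[
|h'(x)-(h(x+1)-h(x))|\le\int_x^{x+1}|h''|,
\]
and that the right-hand side belongs to $L^1\cap L^\infty\subset L^2$ when $h''\in L^1$.

\begin{remark}\label{examples}
Fix a smooth non-decreasing function $\phi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<b_n\le\eps_n\le\frac14$ put
\[
h(x)=\sum_{n\ge16}b_n\,\phi\Big(\frac{x-n}{\eps_n}\Big).
\]
This function is Lipschitz, and an interval of length less than $1$ meets at most two of its steps. For the $n$-th step, the squared $L^2$ norm of the increment of length $\tau$ is comparable to $b_n^2\min\{\tau,\tau^2/\eps_n\}$. Hence
\[
\E(h)\asymp\sum b_n^2\log\frac1{\eps_n},\qquad\int_0^\infty h'^2dx\asymp\sum\frac{b_n^2}{\eps_n}.
\]
For $b_n=n^{-3/4}$ and $\eps_n=n^{-1/2}$ we get a smooth non-decreasing admissible function with $h'\to0$ and $h'\notin L^2$. For $b_n=\eps_n=1/(\sqrt n\log n)$ we get a function which satisfies the conclusion of Corollary \ref{cor}(b) but is not admissible.

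Without monotonicity the second condition in \eqref{crit} cannot be dropped. Let $h$ have a triangular spike of height $1$ on each interval $[n,n+2^{-n}]$ and vanish elsewhere. Then $\E(h)<\infty$ by \eqref{Eprop}, but $h^+-h^-$ is not integrable.
\end{remark}

\end{document}
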